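\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\lev}{\mathsf{level}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{Optimal Reassignment Bounds for Dynamic Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fully dynamic weighted set cover when every active element must be assigned to a set containing it, and every change of assignment is charged. This is more demanding than the usual recourse measure, which charges only for sets that enter or leave the solution. Suppose at most $n$ elements are active, each in at most $f$ sets. For a logarithmic competitive ratio, the best previous bound was $O(\log n)$ reassignments per update. We determine the optimal amortized bound.
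\begin{itemize}
\item When $f\le\mathrm{poly}(n)$, a randomized algorithm is $(1+\eps)H_n$-competitive at all times and makes $O(1)$ expected reassignments per update. For general $f$ and any $B\ge1+\eps$, it is $BH_n$-competitive with $O(1+\log\rho/\log 2B)$ reassignments, where $\rho=\min\{n,\log(nf)/\log n\}$.
\item This bound is tight for all $n$, $f$ and $B$. Randomization is necessary: for $f=n$, a deterministic $O(\log n)$-competitive algorithm needs $\Omega(\log n)$ reassignments per update.
\end{itemize}
The same bounds hold for client reconnections in non-metric facility location, with a factor of two more in the ratio.
\end{abstract}

\section{Introduction}

In the set cover problem we are given elements and a family of sets with costs, and we seek a cheapest subfamily containing all the elements. For $n$ elements the greedy algorithm has ratio $H_n=1+\frac12+\dots+\frac1n$~\cite{Chv}, and ratio $(1-\eps)\ln n$ is NP-hard~\cite{DS}. In the \emph{fully dynamic} problem, elements arrive and depart, and the cover must stay competitive with the optimum for the active elements.

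Gupta, Krishnaswamy, Kumar and Panigrahi~\cite{GKKP} showed that an $O(\log n)$-competitive cover can be maintained with $O(1)$ amortized \emph{recourse}, that is, with $O(1)$ sets added or dropped per update. But replacing one set can disturb many elements. If sets are servers and elements are clients, each of those clients has to be migrated. We therefore ask for an explicit assignment of elements to sets, and count \emph{moves}: changes to the assignment of a single element. Recourse is at most twice the number of moves, so a bound on moves is the stronger guarantee.

The analysis of the constant-recourse algorithm of~\cite{GKKP} does not bound moves. Their fast algorithm makes $O(\log n)$ moves per update, and to our knowledge no better bound was known for a logarithmic ratio. We show that their recourse theorem extends to moves exactly when the frequency is polynomially bounded, and we find the right bound in all other cases.

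\subsection{Our Results}

Let $n$ bound the number of active elements, and let $f$ bound the number of sets containing an element. Bounds on moves are amortized, and expectations are against an oblivious adversary. For $B\ge1$ define
\[
\Lambda(n,f,B):=1+\frac{\log\rho}{\log 2B},\qquad\text{where }\ \rho:=\min\Big\{n,\ \frac{\log(nf)}{\log n}\Big\}.
\]

\begin{theorem}[Upper Bound]\label{thm:upper}
Fix $\eps>0$. For all $n$, $f$ and $B\ge1+\eps$, there is a randomized polynomial-time algorithm for dynamic weighted set cover that is $BH_n$-competitive at all times and makes $O(\Lambda(n,f,B))$ expected moves per update. In particular, for $f\le\mathrm{poly}(n)$ it is $(1+\eps)H_n$-competitive with $O(1)$ moves, and hence $O(1)$ recourse.
\end{theorem}

The competitive ratio holds for every outcome of the random choices, and even against the LP optimum. No bound depends on the set costs.

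\begin{theorem}[Lower Bound]\label{thm:lower}
For all $n$, $f$ and $B\ge1$, every randomized algorithm that is $BH_n$-competitive in expectation makes $\Omega(\Lambda(n,f,B))$ expected moves per update on some input. This holds for unit costs and unlimited running time.
\end{theorem}

Thus at ratio $O(\log n)$ the optimal number of moves is $\Theta(1)$ for $f\le\mathrm{poly}(n)$, is $\Theta(\log\log n)$ for $f=n^{\log n}$, and is $\Theta(\log n)$ for $f=2^n$. The algorithm of~\cite{GKKP} is deterministic, and one would like to keep that property. This is impossible.

\begin{theorem}[Deterministic Algorithms]\label{thm:det}
\begin{itemize}
\item[(a)] For fixed $\eps>0$ and $B\ge1+\eps$, there is a deterministic polynomial-time $BH_n$-competitive algorithm with $O(1+\log n/\log2B)$ moves per update.
\item[(b)] Let $B\ge1$, $f\ge2$ and $q:=\lfloor2\log n/\log f\rfloor+1$. If $f\ge(qBH_n)^2$, then every deterministic $BH_n$-competitive algorithm makes $\Omega(\log n/\log(2qB))$ moves per update on some input, even with unit costs and no departures.
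\end{itemize}
\end{theorem}

The two parts match when $f\ge n^{\Omega(1)}$. At ratio $O(\log n)$, part (b) gives $\Omega(\log n/\log\log n)$ already for $f=\log^5n$. Appendix~\ref{sec:fl} extends the results to non-metric facility location.

\head{Limitations.} We do not obtain worst-case bounds on moves, and we do not optimize update time: the algorithm solves an LP after each update. The constant in Theorem~\ref{thm:upper} is exponential in $1/\eps$. We also do not treat ratios below $\ln n$, which are achievable when $f$ is small.

\subsection{Our Techniques}

\head{Greedy with Partial Rebuilds.} As in earlier dynamic greedy algorithms, elements sit at levels according to the price they pay, and from time to time we rerun greedy on all elements above some level. If a new element starts alone in its cheapest set, it may take part in one rebuild at each of $\log n$ levels on its way down. To avoid this, we want it to start near its final level.

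\head{Predicting the Level.} At each level we run an online multiplicative-weights algorithm with a small budget, and round its weights by random thresholds. A new element goes to the lowest level where a rounded set contains it. If many elements of a good set pass a level uncovered, the weight of that set grows, so this cannot go on for long.

Learning one set takes about $\log f$ doublings of its weight. Paying for this at every level would give ratio $\log f\cdot\log n$. Instead, each level inherits half of the weights of the level below. Lower levels are rebuilt less recently, so the elements we must account for can be arranged along a single chain, ordered both by time and by level. Along this chain the $\log f$ doublings are paid only once. When $\log f$ is much larger than $\log n$, we learn faster by a factor $T$, at the expense of starting each element $O(\log T)$ levels too high.

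\head{Lower Bounds.} The adversary reveals an optimal set one bit at a time. A set chosen early soon becomes useless for new elements, so the algorithm must either keep paying for it or move its elements. We run this process at many time scales at once, which leaves the algorithm a small budget for each.

\subsection{Related Work}

Solomon and Uzrad~\cite{SU23} improved the ratio of~\cite{GKKP} to $(1+\eps)\ln n$, with amortized recourse $O(\min\{\log n,\log 2C\})$ for cost aspect ratio $C$. Solomon, Uzrad and Zhang~\cite{SUZ} obtained this ratio with $O(f\log n)$ worst-case update time. Worst-case recourse was studied in~\cite{BCP,SU26,BCFP}. Paul and Solomon~\cite{PS} recently achieved ratio $O(\log n)$ for arbitrary costs with $O(1)$ recourse and $O(f\log n)$ update time, both in the worst case; their algorithm makes $O(\log n)$ element movements per update. Client reconnections have been studied for metric facility location~\cite{GKLX,BLP}.

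Our rebuilds, and the distinction between old and new elements, follow~\cite{SUZ}, which builds on~\cite{BHN,SU23}. Multiplicative updates with online rounding come from online set cover~\cite{AAABN}. Gupta, Kehne and Levin~\cite{GKL} showed that the costs of learning and covering add, rather than multiply, for random arrival orders; we obtain a similar effect for arbitrary orders by using moves. Our lower bounds adapt the trade-offs for static-to-dynamic transformations~\cite{BS,Meh} and the hidden-set adversaries of online set cover~\cite{AAABN,Kor}.

\subsection{Notation}

Set $S$ has cost $c_S>0$; an element of a zero-cost set can be assigned to it and ignored. Update $t$ inserts or deletes one element, and $A_t$ is the resulting active set, with $A_0=\emptyset$. An arriving element reveals the sets containing it, and a reinserted element counts as a new one. The bounds $n\ge2$ and $f$ are known.

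The algorithm assigns each $e\in A_t$ to a set containing it. Its solution $\calS_t$ consists of the sets in use. A move is a first assignment or a change of assignment. An algorithm makes $r$ moves per update if, for every $t$, it makes at most $rt$ moves in expectation during the first $t$ updates.

Let $\Opt_t$ be the optimal cost of covering $A_t$, and let $\lambda_t$ be the optimal fractional cost. Let $\kappa_e$ be the cost of the cheapest set containing $e$. Then $\kappa_e\le\lambda_t\le\Opt_t$ for $e\in A_t$. The greedy algorithm finds a cover of cost at most $H_n\lambda_t$~\cite{Chv}.

\section{Dynamic Greedy with Predicted Levels}

We describe a \emph{run}, which starts with no elements and handles at most $2n$ updates. Fix $\eps\le1/100$ and $\beta\ge1+\eps$, and assume that $n$ is sufficiently large in terms of $\eps$. Let $g$ be the least positive integer with
\begin{equation}\label{eq:T}
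T:=\beta^g\ \ge\ \min\Big\{n,\ \frac{\ln(nf)}{\eps^2\ln n}\Big\}.
\end{equation}
For $j\in\mathbb Z$ put $p_j:=\beta^j$ and $P_j:=p_{j+g}=Tp_j$. The remaining parameters are
\[
\gamma:=\eps e^{-20/\eps},\qquad\delta:=\eps^2\gamma,\qquad b:=1/(nf).
\]
We often use $\ln\beta\ge\eps/2$ and $\beta/(\beta-1)\le2/\eps$.

\subsection{The Framework}

The algorithm maintains the following objects.
\begin{itemize}
\item \emph{Levels.} Each active element has an integer $\lev(e)$, and its \emph{price} is $p_{\lev(e)}$. Let $N_j$ be the number of active elements strictly above level $j$.
\item \emph{Debts.} Each level has a debt $d_j\ge0$, initially zero. Debt pays for rebuilds.
\item \emph{Weights.} For each $j$ and $S$ there is a number $x_j(S)\ge0$, initially zero. Put
\[
X_j:=\sum_Sc_Sx_j(S),\qquad w_j(S):=\sum_{i\le j}2^{i-j}x_i(S),\qquad u_j(e):=\sum_{S\ni e}\big(w_j(S)+b\big).
\]
\item \emph{Open Sets.} Thresholds $\theta_j(S)$ are independent and uniform in $(0,1]$. They are drawn when first needed and fixed for the run. Set $S$ is \emph{open at $j$} if $c_S>P_j$ and $\theta_j(S)\le w_j(S)$.
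\end{itemize}
Step $t$ consists of \textbf{Arrival} or \textbf{Departure}, then \textbf{Prune}, then \textbf{Stabilize}. In \textbf{Arrival}, all values of $w$ and $u$ are those from before the step.

\begin{leftbar}
\noindent\textbf{Arrival of $e$.} The element \emph{visits}, in increasing order, the indices $j$ with $p_j\ge\kappa_e/n$ and $P_j<\kappa_e$. It stops at the first index $\ell(e)$ at which a set containing it is open, and is assigned to that set. If there is no such index, assign $e$ to its cheapest set and let $\ell(e)$ be the least $j$ with $P_j\ge\kappa_e$.

Set $\lev(e):=\ell(e)+g$, and add $1$ to $d_j$ for $\ell(e)\le j<\ell(e)+g$. Then process each visit of $e$, including a visit at which it stopped:
\begin{itemize}
\item If $u_j(e)>1$, the visit to $j$ is \emph{heavy}. Add $1$ to $d_j$.
\item Otherwise it is \emph{light}. For every $S\ni e$, add $\frac{P_j}{c_S}(w_j(S)+b)$ to $x_j(S)$.
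\end{itemize}

\noindent\textbf{Departure of $e$.} Remove $e$ and add $1$ to $d_{\lev(e)-1}$.

\medskip\noindent\textbf{Prune.} Set $x_j(S):=0$ for all $j$ and all $S$ with $c_S>4\lambda_t$. Then, while some $X_j>\gamma\lambda_t$, add $X_j/(2P_j)$ to $d_j$ and halve $x_j(S)$ for all $S$. Whenever pruning causes a set $S$ to stop being open at $j$, add $c_S/P_j$ to $d_{j+g-1}$.

\medskip\noindent\textbf{Stabilize.} If some level $i$ has $d_i>\delta N_i$, \emph{rebuild from} the lowest such $i$, as follows. Let $R$ consist of the elements strictly above level $i$. In rounds $j=i,i+1,\dots$, while some $S$ has $p_j|S\cap R|\ge c_S$, assign the elements of $S\cap R$ to $S$ at level $j$ and remove them from $R$. When $R$ is empty, set $d_j:=0$ for all $j\ge i$.
\end{leftbar}

A light visit to $j$ increases $X_j$ by $P_ju_j(e)\le P_j$. A rebuild from $i$ does not change $N_j$ or $d_j$ for $j<i$. So after every step we have $d_j\le\delta N_j$ for all $j$.

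\subsection{Bounding the Cost}

Fix the end of step $t$, with $A_t\ne\emptyset$, and write $\lambda:=\lambda_t$. Define
\[
W:=\sum_{e\in A_t}p_{\lev(e)}=\sum_j(p_{j+1}-p_j)N_j,\qquad D:=\sum_jp_{j+1}d_j,\qquad Z:=\sum_j\ \sum_{S\text{ open at }j}c_S.
\]
Since $d_j\le\delta N_j$, we have
\begin{equation}\label{eq:D}
D\le\frac{\delta\beta}{\beta-1}\,W\le2\eps\gamma W.
\end{equation}

\begin{lemma}\label{lem:cost}
The cost of $\calS_t$ is at most $W+D+Z$.
\end{lemma}
\begin{proof}
We distinguish three ways in which an element received its current assignment.

Suppose it was assigned to $S$ in round $j$ of a rebuild, as part of a group of at least $c_S/p_j$ elements. There has been no rebuild from below $j$ since. So each member of the group either still has price $p_j$, or has departed and left a unit in $d_{j-1}$. Hence $c_S$ is paid by the group's share of $W+D$.

If it was assigned on arrival to its cheapest set, then its price $P_{\ell(e)}\ge\kappa_e$ pays for that set.

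Finally, suppose it was assigned on arrival to a set $S$ open at $j$. If $S$ is still open at $j$, it is counted in $Z$. Otherwise $c_S/P_j$ was added to $d_{j+g-1}$ when $S$ closed. This debt is still present, because a rebuild that cleared it would have reassigned the element, which is at level $j+g$. It contributes $c_S$ to $D$.
\end{proof}

We now bound $W$. Let $\tau_j$ be the last step with a rebuild from a level $i\le j$, or $0$ if there was none. Then $\tau_j\le\tau_{j+1}$, and $d_j$ is the debt added to level $j$ after step $\tau_j$. An element is \emph{$j$-old} if it arrived by step $\tau_j$, and \emph{$j$-new} otherwise. Write $N_j=O_j+M_j$, where $O_j$ counts the $j$-old elements and $M_j$ the $j$-new ones.

\begin{lemma}[Old Elements]\label{lem:old}
$\sum_j(p_{j+1}-p_j)O_j\le\beta H_n\lambda$.
\end{lemma}
\begin{proof}
Rebuilds after step $\tau_j$ do not touch elements at levels $j$ or below. So every element counted in $O_j$ was still in $R$ after round $j$ of the rebuild at step $\tau_j$. Hence the number $O_j(S)$ of these elements in a set $S$ is less than $c_S/p_j$. For $p\in[p_j,p_{j+1})$ this gives $O_j(S)\le\min\{n,\lfloor\beta c_S/p\rfloor\}$, and so
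\[
\sum_j(p_{j+1}-p_j)O_j(S)\le\int_0^\infty\min\{n,\lfloor\beta c_S/p\rfloor\}\,dp=\beta H_nc_S.
\]
Multiply by the value of $S$ in an optimal fractional cover of $A_t$, and sum over $S$.
\end{proof}

Let $j_0$ be the least index with $p_{j_0}\ge\lambda/n$. For $j\ge j_0$, let $Q_j$ be the number of active elements that arrived during the steps $(\tau_j,\tau_{j+1}]$ and made a light visit to $j$.

\begin{lemma}[New Elements]\label{lem:new}
$\sum_j(p_{j+1}-p_j)M_j\le\beta\lambda+3D+\beta\sum_{j\ge j_0}p_jQ_j$.
\end{lemma}
\begin{proof}
The levels $j<j_0$ contribute at most $np_{j_0}\le\beta\lambda$. For $j\ge j_0$, let $V_j$ count the active $j$-new elements with $\ell(e)>j$. A $j$-new element with $\ell(e)+g\le j$ has not been touched by a rebuild, so it is not above level $j$. One with $\ell(e)\le j<\ell(e)+g$ has added a unit to $d_j$. Thus $M_j\le d_j+V_j$.

An element counted in $V_j$ has $p_j\ge\lambda/n\ge\kappa_e/n$ and $P_j<\kappa_e$, so it visited $j$. If it arrived by step $\tau_{j+1}$, it is counted in $Q_j$, or its visit was heavy and added a unit to $d_j$. If it arrived later, then either $\ell(e)=j+1$ and it added a unit to $d_{j+1}$, or it is counted in $V_{j+1}$. Hence
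\[
V_j\le Q_j+d_j+d_{j+1}+V_{j+1},
\]
and $V_j=0$ for large $j$. Unroll this recurrence and use $\sum_{j\le k}(p_{j+1}-p_j)=p_{k+1}$ to get
\[
\sum_{j\ge j_0}(p_{j+1}-p_j)M_j\le D+\sum_{k\ge j_0}p_{k+1}(Q_k+d_k+d_{k+1})\le3D+\beta\sum_{k\ge j_0}p_kQ_k.\qedhere
\]
\end{proof}

The next lemma is the chain argument. It does not depend on the outcome of the thresholds.

\begin{lemma}[Light Visits]\label{lem:light}
$\beta\sum_{j\ge j_0}p_jQ_j\le24\eps\beta\lambda\ln n+8D/\gamma$.
\end{lemma}
\begin{proof}
If $T\ge n$, no element visits any index and the sum is zero. So assume $T\ge\ln(nf)/(\eps^2\ln n)$. Call an element \emph{counted} if it is counted in some $Q_j$ with $j\ge j_0$. This index is unique, and we denote it by $j(e)$.

\emph{Splitting by the optimum.} For each integer $k$ with $2^k\le\lambda$, let $t_k$ be the last step $s\le t$ with $\lambda_s<2^{k+1}$; note that $\lambda_0=0$. Put $I_k:=(t_{k-1},t_k]$. These intervals are disjoint, every element of $A_t$ arrived during one of them, and $\lambda_s\ge2^k$ for $s\in I_k$.

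The elements of $A_t$ that arrived during $I_k$ were active at step $t_k$. So they have a fractional cover of cost less than $2^{k+1}$. In it, the sets of cost more than $2^{k+2}$ have total value less than $1/2$. Drop these sets and double the rest. This gives a fractional cover $z^k$ of cost at most $2^{k+2}$, using only sets with $c_S\le2^{k+2}$. The first rule of \textbf{Prune} does not apply to such sets during $I_k$.

Let $h_k$ be the total number of halvings, over all indices $i$, applied to $x_i$ at steps $s\in I_k$ with $s>\tau_i$. Each adds more than $\gamma2^{k-1}/P_i$ to the current debt $d_i$. Hence
\begin{equation}\label{eq:halve}
\sum_k\gamma2^{k-1}h_k\le\sum_iP_id_i=TD/\beta.
\end{equation}

\emph{The chain.} Fix $k$ and a set $S$ used by $z^k$. Let $e_1,\dots,e_r$ be the counted elements of $S$ that arrived during $I_k$, in order of arrival. Then $j(e_1)\le\dots\le j(e_r)$. Also $j(e_r)-j(e_1)\le\log_\beta n$, since all the corresponding $p_j$ lie in $[\lambda/n,\lambda]$.

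From the arrival of $e_1$ to that of $e_r$, we follow the quantity $y:=w_j(S)+b$, where during step $s$ the index $j$ is the one with $\tau_j<s\le\tau_{j+1}$. Initially $y\ge b$. Just before $e_r$ arrives we have $y\le1$, because its visit is light. In between, $y$ changes as follows.
\begin{itemize}
\item The light visit of $e_a$ multiplies $y$ by at least $1+P_{j(e_a)}/c_S\ge2^{P_{j(e_a)}/c_S}$. Here we use $P_{j(e_a)}<\kappa_{e_a}\le c_S$.
\item Raising the index by one loses at most a factor $2$, since $w_{j+1}(S)\ge w_j(S)/2$.
\item Halving $x_i$ at step $s$ loses at most a factor $2$, and only if $i\le j$. In that case $s>\tau_j\ge\tau_i$, so the halving is counted in $h_k$.
\end{itemize}
Nothing else decreases $y$. Take logarithms, and add $1$ for the element $e_r$:
\[
\sum_{a=1}^rP_{j(e_a)}\le(K+h_k)\,c_S,\qquad\text{where }K:=\log_2(nf)+\log_\beta n+1\le\frac3\eps\ln(nf).
\]
Multiply by $z^k_S$ and sum over $S$ and $k$. By \eqref{eq:halve},
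\[
\sum_{j\ge j_0}P_jQ_j\le\sum_k2^{k+2}(K+h_k)\le8K\lambda+\frac{8TD}{\beta\gamma}.
\]
Now multiply by $\beta/T$ and use $K/T\le3\eps\ln n$.
\end{proof}

By \eqref{eq:D} we have $3D+8D/\gamma\le22\eps W$. So the last three lemmas give $(1-22\eps)W\le\beta\lambda\,(H_n+1+24\eps\ln n)$. Since $n$ is large,
\begin{equation}\label{eq:W}
W+D\le(1+O(\eps))\,\beta H_n\lambda.
\end{equation}
It remains to bound $Z$. This is the first place where we use randomness.

\begin{claim}\label{cl:indep}
For a fixed input, the thresholds $\theta_i$ with $i<j$ determine which elements visit $j$, and the values of $x_j$ and $w_j$ at all times.
\end{claim}
\begin{proof}
Use induction on time, for all $j$ together. Whether an element visits $j$ depends only on the input and on which sets are open at indices below $j$. The effect of a visit on $x_j$ depends only on the $x_i$ with $i\le j$. Pruning $x_j$ depends only on $x_j$ and $\lambda_t$. Levels, debts and rebuilds have no influence on any of these.
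\end{proof}

\begin{lemma}[Open Sets]\label{lem:open}
$\Pr[Z>\eps\lambda\ln n]\le n^{-3}$.
\end{lemma}
\begin{proof}
If $x_i(S)>0$, then $P_i<c_S\le4\lambda$. A run has at most $2n$ arrivals. So $X_i\le\bar X_i$, where $\bar X_i:=\min\{\gamma\lambda,2nP_i\}$ if $P_i<4\lambda$, and $\bar X_i:=0$ otherwise. Splitting the sum at $P_i=\gamma\lambda/n$ gives
\[
\sum_i\bar X_i\le\frac{4\gamma\lambda}\eps+\gamma\lambda\Big(1+\frac2\eps\ln\frac{4n}\gamma\Big)\le\frac{3\gamma}\eps\lambda\ln n.
\]
Let $Z_j$ be the cost of the sets open at $j$, and put $a:=20/\eps$. Condition on the thresholds below $j$. By Claim~\ref{cl:indep}, the sets are then open at $j$ independently, with probabilities at most $w_j(S)$. Every open set costs at most $4\lambda$. By convexity, the conditional expectation of $\exp(aZ_j/(4\lambda))$ is therefore at most
\[
\exp\Big(\frac{e^a}{4\lambda}\sum_Sc_Sw_j(S)\Big)\le\exp\Big(\frac{e^a}{4\lambda}\sum_{i\le j}2^{i-j}\bar X_i\Big).
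\]
For a fixed input, only finitely many indices can have open sets. Applying the bound from the highest of them downwards gives $\ex[\exp(aZ/(4\lambda))]\le\exp(\frac{e^a}{2\lambda}\sum_i\bar X_i)\le n^{3/2}$. By Markov's inequality, the probability in the lemma is at most $n^{3/2-5}$.
\end{proof}

\subsection{Bounding the Moves}

\begin{lemma}\label{lem:moves}
The expected number of moves in a run is $O(g/\delta)$ times the number of arrivals.
\end{lemma}
\begin{proof}
A rebuild from $i$ makes at most $N_i<d_i/\delta$ moves and clears $d_i$. So it suffices to show that $O(g)$ debt is created per arrival, in expectation.

Let $Y_e:=\sum_j\min\{1,u_j(e)\}$, summed over the visits of $e$. Put $w_j(e):=\sum_{S\ni e}w_j(S)$, so that $u_j(e)\le w_j(e)+1/n$. Condition on the thresholds below $j$, and suppose $e$ visits $j$. Every $S\ni e$ has $c_S>P_j$. So by Claim~\ref{cl:indep}, $e$ stops at $j$ with probability at least
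\[
1-\exp(-w_j(e))\ge\tfrac12\min\{1,w_j(e)\}.
\]
An element stops at most once, and it makes at most $1+\log_\beta n\le n$ visits. Hence $\ex[Y_e]\le2+1=3$.

We now list the sources of debt.
\begin{itemize}
\item Placing an element creates $g$ units, and its departure creates one.
\item A heavy visit creates one unit. A light visit adds $u_j(e)$ to $X_j/P_j$, and a halving creates exactly as much debt as it removes from $X_j/P_j$. So heavy visits and halvings together create at most $\sum_eY_e$.
\item If pruning lowers $w_j(S)$ by $\Delta$, then by Claim~\ref{cl:indep} it closes $S$ at $j$ with conditional probability at most $\Delta$. Removing an amount $\mu$ from $X_i$ lowers $\sum_j\sum_Sc_Sw_j(S)/P_j$ by at most $2\mu/P_i$. So closings create at most $2\sum_e\ex[Y_e]$ in expectation.
\end{itemize}
The total is at most $g+10$ per arrival.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:det}(a)]
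If $n$ is bounded in terms of $\eps$, recompute the greedy cover after each update. Otherwise, start a fresh run after every $n$ updates, and begin it by inserting the active elements. These insertions are charged to the preceding $n$ updates.

If some step has $Z>\eps\lambda_t\ln n$, abandon the run, and recompute the greedy cover after each update until the next run starts. By Lemma~\ref{lem:open} this happens with probability at most $2n^{-2}$. It then costs $O(n^2)$ moves, which is $O(1)$ per run in expectation.

By Lemma~\ref{lem:cost} and \eqref{eq:W}, the solution always costs at most $(1+c\eps)\beta H_n\lambda_t$, for an absolute constant $c$. Replace $\eps$ by a small constant multiple of itself, and take $\beta:=B/(1+c\eps)$. Then \eqref{eq:T} gives $g=O(\Lambda(n,f,B))$, and Lemma~\ref{lem:moves} bounds the moves. Each step solves one LP and processes polynomially many sets and indices.

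For Theorem~\ref{thm:det}(a), take $g$ to be least with $\beta^g\ge n$. Then no element visits any index, no set is ever open, and the algorithm is deterministic.
\end{proof}

\section{Lower Bounds}

All sets in this section have unit cost. Every arrival costs one move, so a lower bound of $\Omega(1)$ is trivial.

\subsection{A Counting Lemma}

Divide time into \emph{ticks} $1,\dots,N$, where $N$ is a power of an even integer $d$. A tick may contain several updates, and here $\calS_t$ denotes the solution at the end of tick $t$. Consider the complete $d$-ary tree of intervals of ticks.

An interval $I$ is \emph{early} if it lies in the first half of its parent $J$. It then \emph{watches} the ticks in the second half of $J$. The early intervals have total length $\frac N2\log_dN$. The intervals watching a given tick are pairwise disjoint.

\begin{lemma}\label{lem:count}
For each early interval $I$, let $E_I$ be a group of at most $|I|$ elements that arrive during $I$ and stay active until the end of its parent $J$. Call $e\in E_I$ \emph{idle for $I$} if it is not moved between the end of $I$ and the end of $J$. Suppose that whenever $I$ precedes $I'$ and both watch a common tick, the set of an element idle for $I$ contains no element of $E_{I'}$. Then the number of moves is at least
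\[
\sum_I|E_I|-\frac2d\sum_{t=1}^N|\calS_t|.
\]
\end{lemma}
\begin{proof}
Call $I$ \emph{kept} if some element is idle for $I$, and call the set of one such element its \emph{witness}. The witness is in the solution at each of the $d|I|/2$ ticks that $I$ watches. Kept intervals that watch a common tick have distinct witnesses, by the hypothesis. Hence $\sum_{I\text{ kept}}d|I|/2\le\sum_t|\calS_t|$.

If $I$ is not kept, every element of $E_I$ is moved between the end of $I$ and the end of its parent. The intervals containing the arrival of a given element are nested, so these time windows are disjoint. Thus there are at least $\sum_{I\text{ not kept}}|E_I|$ moves.
\end{proof}

\subsection{Randomized Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d$ be the least even integer that is at least $(100B)^2$. Let $G=d^k$ be the largest power of $d$ with $G\le\min\{\sqrt n,\log f/\log n\}$. If there is no such power with $k\ge1$, then $\Lambda=O(1)$ and we are done. Otherwise $k=\Omega(\Lambda)$. Let $m\ge1$ be largest with $2G^m\le n$, and put $N:=G^m$.

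\emph{The instance.} The sets are the $0/1$ arrays with $m$ rows and $G$ columns. There are $2^{mG}\le f$ of them, since $m\le\log_2n$. For each \emph{scale} $s\in\{1,\dots,m\}$, divide the ticks into \emph{periods} of length $G^s$, and divide each period into $G$ equal \emph{batches}. At the start of the $i$th batch of a period of scale $s$, draw a fresh uniform bit for position $(s,i)$.

In each tick, one element of each scale arrives. The element of scale $s$ belongs to exactly those arrays that agree with all bits drawn so far in the current periods of scales $s,s+1,\dots,m$. When a period of scale $s$ is over, the elements of scale $s$ depart, at the start of the next tick.

At most $\sum_sG^s\le n$ elements are ever active, and there are at most $2mN$ updates. An array that agrees with all bits of the current periods contains every active element. So the optimum is $1$, and $\ex|\calS_t|\le BH_n$.

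\emph{The groups.} An early interval $I$ has scale $s$ if $G^{s-1}\le|I|<G^s$. Then $I$ is a union of batches of scale $s$, and its parent lies within one period of scale $s$. The \emph{next bit} of $I$ is the bit of the batch of scale $s$ immediately after $I$. Let $E_I$ consist of the elements of scale $s$ that arrive during $I$ and whose set at the end of $I$ disagrees with the next bit. This bit is independent of the execution up to the end of $I$, so $\ex|E_I|=|I|/2$.

Suppose $I$ precedes $I'$ and both watch a common tick. Then $I'$ lies inside the parent of $I$, and has scale at most $s$. So every set containing an element of $E_{I'}$ agrees with the next bit of $I$, and the hypothesis of Lemma~\ref{lem:count} holds.

\emph{Counting.} Since $\log_dN=mk$, the expected number of moves is at least
\[
\frac{mkN}4-\frac{2BH_nN}d.
\]
We have $n<2G^{m+1}\le G^{3m}$, so $H_n\le2\ln n\le6mk\ln d$. Also $B\ln d\le d/100$. Hence the second term is at most $mkN/8$. The algorithm therefore makes at least $k/16$ expected moves per update on this distribution, and so on some fixed input.
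\end{proof}

\subsection{Deterministic Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:det}(b)]
Let $d$ be the least even integer that is at least $(100qB)^2$, and let $N=d^k$ be the largest power of $d$ not exceeding $n$. We may assume $k\ge1$. There are $f$ sets. In tick $t$ one element arrives, and it belongs to exactly the sets outside $\calS_{t-1}$.

We show by induction that $|\calS_t|\le qBH_n\le\sqrt f$. If this holds before tick $t$, then each element so far is missed by at most a $1/\sqrt f$ fraction of the sets. So $q$ independent random sets all miss it with probability at most $f^{-q/2}<1/n$. Hence $\Opt_t\le q$, and the claim follows from competitiveness.

Let $E_I$ consist of all elements that arrive during $I$. The set of an element idle for $I$ stays in the solution until the end of the parent of $I$. So it contains no element that arrives in that parent after $I$, and Lemma~\ref{lem:count} applies. Since $H_n\le2\ln n\le4k\ln d$ and $qB\ln d\le d/100$, the number of moves is at least
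\[
\frac{kN}2-\frac{2qBH_nN}d\ge\frac{kN}4.
\]
There are $N$ updates, and $k=\Omega(\log n/\log(2qB))$.
\end{proof}

\appendix
\section{Dynamic Non-Metric Facility Location}\label{sec:fl}

Here facility $S$ has opening cost $c_S\ge0$, and connecting client $e$ to it costs $a(S,e)\in[0,\infty]$. Clients arrive and depart, and $f$ bounds the number of facilities at finite cost from a client. Ratio $O(\log n)$ with $O(1)$ facility openings and closings per update was shown in~\cite{GKKP}. Their reduction to set cover uses exponentially many sets, so we adapt our algorithm directly.

\begin{theorem}
For fixed $\eps>0$ and $B\ge1+\eps$, there is a randomized polynomial-time algorithm for dynamic non-metric facility location that is $2BH_n$-competitive at all times and makes $O(\Lambda(n,f,B))$ expected client reconnections per update. This number of reconnections is optimal up to a constant factor.
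\end{theorem}
\begin{proof}
Set cover is a special case, so optimality follows from Theorem~\ref{thm:lower}.

For the algorithm, let $\lambda_t$ be the value of the usual LP, with variables $0\le z_{S,e}\le z_S$ and constraints $\sum_Sz_{S,e}\ge1$. Put $\kappa_e:=\min_S\max\{c_S,a(S,e)\}\le\lambda_t$, and treat a minimizer as the cheapest set of $e$. Clients with $\kappa_e=0$ are served for free and ignored.

In round $j$ of a rebuild, read ``$e\in S$'' as $a(S,e)\le p_j$, and choose only facilities with $S\cap R\neq\emptyset$. In a visit to $j$, read it as $a(S,e)\le P_j$. As $P_j<\kappa_e$ during a visit, this still implies $c_S>P_j$. Claim~\ref{cl:indep} and Lemmas~\ref{lem:new}, \ref{lem:open} and~\ref{lem:moves} are unchanged. Lemma~\ref{lem:cost} bounds the opening cost. Each connection costs at most the client's price, which adds at most $W$.

In Lemma~\ref{lem:old}, split each client among facilities according to $z_{S,e}$. For a pair $(S,e)$, the levels with $p_j<a(S,e)$ contribute at most $\beta a(S,e)z_{S,e}$. At the other levels $e$ belongs to $S$, and the original argument bounds the total for $S$ by $\beta H_nc_Sz_S$. The sum is again at most $\beta H_n\lambda$.

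In Lemma~\ref{lem:light}, obtain $z^k$ as before, by dropping the facilities with $c_S>2^{k+2}$ and doubling the other variables. A counted client with $a(S,e)\le P_{j(e)}$ takes part in the chain of $S$. For any other pair, $P_{j(e)}z^k_{S,e}\le a(S,e)z^k_{S,e}$. So the clients that arrived during $I_k$ again contribute at most $2^{k+2}(K+h_k)$.

Finally, when recomputing from scratch, use Hochbaum's polynomial-time $H_n$-approximation for facility location~\cite{Hoc}.
\end{proof}

\end{document}
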